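# Monte Carlo simulation and global optimization in all monotone ensembles at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Monte Carlo algorithm which competes, in a single simulation of any finite system, with every ensemble whose weights decrease with energy and span a ratio of at most $R$. Averages in such an ensemble, chosen afterwards, are obtained with at most $\ln R+O(\ln\ln R)$ times the variance of its own Metropolis chain. The finite-time correction involves only that chain's relaxation time and logarithmic factors. When $R$ is the number of states $N$, this is the factor $\ln N$ of the $1/k$ ensemble, now with correlations, equilibration and the learning of the weights all paid for. No black-box algorithm can improve the leading term. The same simulation finds the ground state within a polylogarithmic factor of the worst-start time of the best such ensemble, whereas the exact $1/k$ ensemble can lose a power of $N$.

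---

A Monte Carlo simulation explores a phase space of $N$ states $x$, with energies $E_x$, by proposing random moves. In the Metropolis scheme [1] a move $x\to y$ is accepted with probability $\min(1,w(y)/w(x))$, where the weights $w$ are ours to choose. The choice affects both the number of independent samples needed and the time taken to produce each one. Non-Boltzmann weights can greatly reduce the product of these costs [2], but good weights usually depend on the density of states, which is unknown.

Hesselbo and Stinchcombe [3] found the best general choice as regards the first cost. It is $w(x)=1/k_x$, where $k_x$ counts the states of energy at most $E_x$. Independent samples from this ensemble can be thinned to samples from any rival with decreasing weights, at a loss of a factor $\ln N$. The result presupposes that $k$ is known, and their argument concerning equilibration was heuristic.

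Later work has treated parts of the remaining problem. Weights may be tuned by feedback [4], and the Wang–Landau and self-healing schemes for learning them [5] are known to converge for a fixed set of bins [6]. A fixed chain can serve a family of ensembles [7], and its reweighted asymptotic variance can be compared with that of a direct simulation [8]; this last comparison is the closest to ours. Recent finite-time bounds assume exact canonical samples [9], warm starts in every window [10], or simultaneous contraction of the chains used [11]. Here we bound the whole cost at finite times, from an arbitrary initial state, and make no assumption about the mixing of the chains that are actually simulated.

We label the possible energies $1,\dots,B$, with $B=2^b$ and $b\ge1$ [12]. Moves are drawn from a symmetric stochastic matrix $Q$ at unit Poisson rate, so that the time $t\geq1$ is the mean number of cost evaluations. Weights are positive functions of energy, and we write $w(x)=w(E_x)$. The Metropolis generator $L_w$ has the Dirichlet form

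$$D_w(g)=-\sum w\,g\,L_wg=\tfrac12\sum_{x,y}Q(x,y)\min\big(w(x),w(y)\big)\,\big(g(x)-g(y)\big)^2, \tag{1}$$

which is increasing and homogeneous in $w$. Unlabelled sums run over states.

A *rival* is any non-increasing weight $u$ with $u(1)/u(B)\le R$. Enlarging $R$ if necessary, we take $R=2^K$ with integer $K\ge32$. Let $\pi_u=u/\sum u$. The performance of the rival's own chain is measured by

$$t_u=\sup_g\frac{\sum u\,(g-\pi_u g)^2}{D_u(g)},\qquad 
\sigma_u^2(f)=2\sup_g\Big[2\pi_u(Fg)-\frac{D_u(g)}{\sum u}\Big],\qquad 
\gamma_u(G)=\inf_{g|_G=0}\frac{D_u(g)}{\sum u\,g^2}, \tag{2}$$

where $F=f-\pi_uf$. Here $t_u$ is the relaxation time, and $\sigma_u^2(f)/t$ is the asymptotic variance of a time average of $f$. The time $1/\gamma_u(G)$ is at most the mean time to reach the set $G$ from the worst start, and also at most $t_u/\pi_u(G)$ [13].

Our proposal is to apply the $1/k$ rule to the states *already sampled*, and to run the resulting ensemble only in short bursts, restarted from those same states. The algorithm, specified below, is given only $t$, $R$, $B$ and an upper bound $N$ on the number of states. Put $\ell=\lceil\ln(NRt)\rceil$. For every system, every rival $u$ and every observable $0\le f\le1$, its output can be reweighted to give an estimate $\hat f$ with

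$$\Big(\mathbb E\,(\hat f-\pi_uf)^2\Big)^{1/2}\le\sigma_u(f)\sqrt{\frac{\Lambda}{t}}+CK^{17}b^3\ell^2\,\frac{t_u}{t},\qquad \Lambda=\ln R+\ln K+19, \tag{3}$$

where $C$ is an absolute constant. The simulation itself depends on neither $u$ nor $f$. Since $\sigma_u^2(f)\le2t_u\operatorname{Var}_uf$, the first term matches the error of $N_{\rm s}$ independent samples by the time $2\Lambda t_uN_{\rm s}$. The second term is then negligible once $N_{\rm s}\operatorname{Var}_uf$ exceeds a power of the logarithms. For $R\approx N$ we have $\Lambda\sim\ln N$, as in [3].

For optimization, we shall show that for every rival and every set $G$, such as the set of ground states,

$$\mathbb P(G\text{ is not visited})\le\exp\Big[3K^6b^2\ln(NR)-\frac{\gamma_u(G)\,t}{20K^5b}\Big]. \tag{4}$$

Here the best rival need never be identified.

Finally, $\Lambda$ is optimal up to $O(\ln\ln R)$. Let $K$ be large and $K^{11}\le t\le R^{1/4}$. Consider any black-box algorithm [14] which makes at most $t$ proposals and is told $u$ and $f$ afterwards. There is a system with $N\le R$ and $B\le2K^2$, a rival with $t_u\le2K^6$, and an indicator function $f$, for which

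$$\mathbb E\,(\hat f-\pi_uf)^2\ge(\ln R-4\ln t)\,\frac{\max(\sigma_u^2(f),1)}{t}. \tag{5}$$

Taking $t$ to be a large fixed power of $K$ makes the second term of (3) negligible, and would do so whatever its exponents were. Thus $\Lambda$ cannot be reduced below $\ln R-O(\ln\ln R)$.

The algorithm uses the constants

$$P=K^2b,\qquad U=3K^4b,\qquad J=16K^9b\ell,\qquad T=\frac{t}{P(K+1)U},\qquad h=\frac TJ. \tag{6}$$

It keeps a partition of the energies into intervals, or bins, beginning with a single bin. We write $\bar E$ for the highest energy in the bin containing $E$. There are $P$ stages, each consisting of scouting, production and refinement.

Scouting builds a measure $M$ on states, starting from $M=0$ in each stage. Define

$$\hat k(E)=M\{x:E_x\le E\},\qquad V(E)=1+\hat k(\bar E). \tag{7}$$

While $\hat k(B)<R$, we run the Metropolis chain $X_s$ from the current state for time $T$ with the fixed weights $1/V$. We then add $T^{-1}\int_0^TV(X_s)\,\delta_{X_s}\,ds$ to $M$ and recompute (7). This resembles the iteration in [3] and the self-healing update [5], except that sampled energies are in effect rounded down to the bottom of their bin.

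Production uses the final $M$, $\hat k$ and $V$. We set

$$w(E)=\frac{1}{\hat k(E)+V(E)/K}\quad\text{rounded down to an integer power of }e^{1/K}, \tag{8}$$

and $\alpha(x)=M(x)w(x)/Z$, where $Z=\sum Mw$. We make $KUJ$ runs of length $h$ with weights $w$, each starting from an independent draw from $\alpha$. (Restarting from reweighted samples is familiar from population annealing [15].)

For refinement, let $E^{(j)}$ be the least energy with $\hat k(E^{(j)})\ge2^j$, for each integer $j\ge0$ for which it exists. The bins containing these energies are *marked*. Each marked bin with more than one energy is bisected for the next stage. (Bin splitting by a different rule was used in [16].)

The estimate is formed as follows. For a rival $u$ and any run with weights $w$, put

$$c=\max_E\frac{u(E)}{w(E)},\qquad\rho=\frac{u}{cw}\le1,\qquad\text{so that}\qquad D_u\le c\,D_w. \tag{9}$$

We call $\int\rho(X_s)\,ds$ the *clock* of the run. Let $\tau=t/\Lambda$. Then $\hat f=\tau^{-1}\int\rho(X_s)f(X_s)\,ds$, where the integral covers the production runs in order and is stopped if their total clock reaches $\tau$. All the bookkeeping takes a polylogarithmic number of operations per move or run, since only step functions and weighted lists of visited states are involved.

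To obtain (3) and (4), we first check that the algorithm finishes within time $t$. During scouting $1\le V\le1+R$, so at its end

$$R\le\hat k(B)\le3R. \tag{10}$$

At most $K+2$ bins are therefore marked per stage, and there are never more than $2K^3b$ bins. A scouting run which spends a fraction $\nu_I$ of its time in bin $I$ multiplies $V(I)$ by at least $1+\nu_I\ge2^{\nu_I}$. It thus raises $\sum_I\log_2V(I)$ by at least one. Before any run this sum is at most $2K^3b(K+1)$, so a stage has at most $U$ scouting runs. The total time is at most $P(UT+KUJh)=t$.

Now fix a rival, and write $M(u)=\sum Mu$. Because $u$ is non-increasing,

$$u(E)\,\hat k(E)\le M(u). \tag{11}$$

This is the inequality behind the result of [3], applied to the sampled states. Call a stage *good* if $u$ varies by at most a factor of two across each marked bin. A stage that is not good bisects a dyadic interval across which $u$ falls by more than that factor. There are fewer than $K$ such intervals of each of the $b$ possible lengths, and each is bisected at most once. Hence, on every trajectory, at least $P-Kb=(1-1/K)P$ stages are good.

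At the end of scouting in a good stage,

$$u(E)\,V(E)\le6M(u)\qquad\text{for all }E. \tag{12}$$

Indeed, if $\hat k(\bar E)<1$, then $u(E)V(E)\le2Ru(B)\le2M(u)$ by (10) and (11). Otherwise choose $j\geq0$ with $2^j\le\hat k(\bar E)<2^{j+1}$, so that $V(E)\le3\cdot2^j$ and $E^{(j)}\le\bar E$. Either $E^{(j)}\le E$, or these two energies share a marked bin. In both cases $u(E)\le2u(E^{(j)})$, and (11) at $E^{(j)}$ gives (12).

We shall twice use a standard Feynman–Kac estimate [17]. Let $w'$ be the weights of a scouting run, and let $W$ satisfy $\sum w'Wg^2\le D_{w'}(g)$ for all $g$ vanishing on a set $G$, which may be empty. Then from any initial state $x$,

$$\mathbb E_x\Big[\exp\Big(\int_0^TW(X_s)\,ds\Big);\ G\text{ is not visited}\Big]\le NR. \tag{13}$$

To see this, note that $L_{w'}+W$, restricted to the complement of $G$, is self-adjoint and non-positive in $L^2(w')$. The left side is $\phi(x)$, where $\phi=e^{T(L_{w'}+W)}1$, so $w'(x)\phi(x)^2\le\sum w'$. As $w'$ spans a ratio of at most $2R$, we get $\phi(x)\le\sqrt{2NR}\le NR$.

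The bound (4) now follows. By (2) and (9), the choice $W=\gamma_u(G)\rho$ is allowed in every scouting run. Conditioning on the past one run at a time gives

$$\mathbb E\big[e^{\gamma_u(G)S};\ G\text{ is not visited}\big]\le(NR)^{PU},$$

where $S$ is the total clock of all scouting runs. A run with clock $S'$ and constant $c'$ in (9) contributes $c'S'/T$ to $M(u)$. Since $V$ only increases within a stage, (12) shows that $c'\le6M(u)$ in a good stage, so the scouting clock of such a stage is at least $T/6$. On every trajectory, therefore,

$$S\ge(1-1/K)\,\frac{PT}{6}\ge\frac{t}{20K^5b},$$

which proves (4).

For (3) we must show that the production clock runs at nearly the rate $1/\ln R$. Put $\Lambda_0=\ln(4KR)$, which is at most $K-1$. By (8) and (10),

$$\frac12\le\hat k(B)\,w(B)\le Z\le\int_0^{3R}\frac{dk}{k+1/K}\le\Lambda_0. \tag{14}$$

In a good stage, (11) and (12) give $c\le e^{1/K}(1+6/K)M(u)\le e^{7/K}M(u)$. The mean clock rate at the start of a production run is then

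$$\alpha(\rho)=\frac{M(u)}{cZ}\ge\frac{1-7/K}{\Lambda_0}. \tag{15}$$

The distribution $\alpha$ may be very far from the equilibrium of $w$. Nevertheless it comes from runs much longer than $h$, and this keeps the rate (15) from decaying during a production run. To prove this, let $P_s=e^{sL_w}$ and

$$\chi=\rho-\frac1h\int_0^hP_s\rho\,ds .$$

Given the scouting, a production run has mean clock $h[\alpha(\rho)-\alpha(\chi)]$. Reversibility, the bound $0\le\rho\le1$ and the Cauchy–Schwarz inequality give, for any $g$,

$$\sum w\,(\rho-P_s\rho)\,g^2=\tfrac12\sum_{x,y}w(x)P_s(x,y)\big(\rho(x)-\rho(y)\big)\big(g(x)^2-g(y)^2\big)\le\Big(sD_w(g)\cdot2\sum wg^2\Big)^{1/2},$$

where we also used the operator inequality $1-P_s\le-sL_w$. Set $\delta=K^{-2}$. Averaging over $s\le h$ and applying the arithmetic–geometric mean inequality, we find

$$\frac\delta h\sum w\,\Big(\chi-\frac\delta2\Big)g^2\le D_w(g). \tag{16}$$

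Since $w$ depends on the scouting trajectory, we consider each of its possible values in turn. It is non-increasing and takes values in a fixed set of at most $K\Lambda_0+2\le K^2$ numbers. There are thus at most $(B+1)^{K^2}\le e^{2K^2b}$ candidates, each with its own $\rho$ and $\chi$.

Fix a candidate $w$. In a scouting run whose weights satisfy $w'\ge w/K$ at all energies, take

$$W=\frac{w}{Kw'}\,\frac\delta h\Big(\chi-\frac\delta2\Big),$$

and in any other run take $W=0$. By (16) this is allowed in (13), with $G$ empty. Hence $\mathbb E\exp\int W\,ds\le(NR)^U$, where the integral covers the scouting of one stage.

The candidate actually produced by (8) obeys $w/K\le1/V\le w'$ in every run of that stage. For this candidate, the definitions of $M$ and $\alpha$ give

$$\int W\,ds=\frac{J\delta Z}{K}\Big(\alpha(\chi)-\frac\delta2\Big).$$

If $\alpha(\chi)>\delta$, then by (14) this exceeds $J\delta^2/(4K)=4K^4b\ell$. Markov's inequality and a sum over candidates yield

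$$\mathbb P\big(\alpha(\chi)>\delta\big)\le e^{2K^2b}(NR)^{3K^4b}e^{-4K^4b\ell}\le e^{-K^4b\ell/2}. \tag{17}$$

Given the scouting, the production clocks of a stage are independent and lie in $[0,h]$. By Hoeffding's inequality, their average falls more than $\delta h$ below its mean with probability at most $e^{-2KUJ\delta^2}$, which is less than the right side of (17). Summing over stages, the probability that either mishap ever occurs is at most $2Pe^{-K^4b\ell/2}\le t^{-2}$.

Outside this event we combine (15) with $\delta\le1/(K\Lambda_0)$. The total production clock is at least

$$\Big(1-\frac1K\Big)P\cdot KUT\cdot\frac{1-9/K}{\Lambda_0}\ \ge\ \frac{(1-11/K)\,t}{\Lambda_0}\ \ge\ \frac{t}{\Lambda_0+17}\ \ge\ \tau. \tag{18}$$

It remains to show that a unit of clock is worth a unit of the rival's own time. We use the ordering of Dirichlet forms [8,18] and the martingale method of [19], assuming $t_u<\infty$ as we may. In a given run the generator $\mathcal L=\rho^{-1}L_w$ is reversible for $u$, and its Dirichlet form is $cD_w\ge D_u$. Its relaxation time is therefore at most $t_u$.

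Let $F$ be any function with $\pi_uF=0$. Since $\pi_u(x)\ge1/(NR)$,

$$\|e^{s\mathcal L}F\|_\infty\le\min\big(1,\sqrt{NR}\,e^{-s/t_u}\big)\|F\|_\infty .$$

It follows that $\psi=\int_0^\infty e^{s\mathcal L}F\,ds$ satisfies

$$-L_w\psi=\rho F,\qquad\|\psi\|_\infty\le a\|F\|_\infty,\qquad a=\ell\,t_u .$$

Up to any bounded stopping time in the run, Dynkin's formula gives

$$\int\rho F\,ds=\psi(X_{\rm start})-\psi(X_{\rm stop})+\mathcal M, \tag{19}$$

where $\mathcal M$ is a martingale increment. In particular $|\mathbb E\int\rho F\,ds|\le2a\|F\|_\infty$.

Take $F=f-\pi_uf$, so that $\|F\|_\infty\le1$. The quantity $2\pi_u(\psi F)$ is given by the variational formula in (2) with $cD_w$ in place of $D_u$, so it is at most $\sigma_u^2(f)$. Conditionally on the past at the start of the run,

$$\mathbb E\mathcal M^2=\mathbb E\int\big(L_w\psi^2+2\rho\,\psi F\big)\,ds\le a^2+\sigma_u^2(f)\,\mathbb E\int\rho\,ds+8a^2. \tag{20}$$

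The term $a^2$ comes from Dynkin's formula for $\psi^2$. The term $8a^2$ comes from applying (19) to $2\psi F-2\pi_u(\psi F)$, which is bounded by $4a$.

If the total clock falls short of $\tau$, imagine completing it with one extra run in the ensemble $u$. By (18) this changes $\hat f$ with probability at most $t^{-2}$, and then by at most one. There are now at most $n=PKUJ+1=48K^{16}b^3\ell+1$ runs, whose stopped clocks add up to exactly $\tau$. Their martingale increments are orthogonal, so (19) and (20) bound the root mean square of $\int\rho F\,ds$ by

$$\sqrt{\sigma_u^2(f)\,\tau+9na^2}+2na\le\sigma_u(f)\sqrt\tau+5na .$$

We divide by $\tau$ and add $1/t$ for the imagined run. Since $\Lambda\le2K$ and $t_u\ge1/2$, this proves (3).

Our first test system establishes the lower bound (5). It hides a separate slow process at each energy, so that any algorithm must divide its effort among them. Put

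$$p=K^{-6},\qquad q=\Big\lfloor K\ln\frac{R}{10Kt^3}\Big\rfloor\le K^2 .$$

At each energy $j=1,\dots,q$ there is a main class $A_j$ of $\lceil t^3e^{j/K}\rceil$ states, and a pocket $A_j'$ of $\theta_j|A_j|$ states, where $1\le\theta_j\le1+1/K$. There are at most $R$ states in all.

For $x\in A_j$ and $y\in A_{j+1}$ we take $Q(x,y)=Q(y,x)=1/(4|A_{j+1}|)$. A state of $A_j$ proposes a uniform state of $A_j'$ with probability $p\theta_j^{1/2}$, and a state of $A_j'$ proposes a uniform state of $A_j$ with probability $p\theta_j^{-1/2}$. The remaining probability lies on the diagonal. This $Q$ is symmetric.

For each $i$ with $K\ln K\le i\le q$, let $f$ be the indicator of $A_i'$, and take the rival

$$u(j)=1\quad(j\le i),\qquad u(j)=K^{-2}e^{-(j-i)/K}\quad(i<j\le q).$$

We write $\simeq$ for equality up to a factor $1+O(1/K)$. Summing the geometric series gives $\sum u\simeq2K|A_i|$. The required average $\mu_i=\pi_u(A_i')$ therefore satisfies

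$$\mu_i\simeq\frac1{2K},\qquad\frac{\partial\mu_i}{\partial\theta_i}=\frac{\mu_i(1-\mu_i)}{\theta_i}\simeq\frac1{2K}. \tag{21}$$

To bound $t_u$, split $D_u$ into $D_{\rm main}+D_{\rm pocket}$ according to the type of move. With independent uniform states $x_j\in A_j$,

$$D_{\rm main}(g)=\tfrac14\sum_j|A_j|\,u(j+1)\,\mathbb E\big(g(x_j)-g(x_{j+1})\big)^2 .$$

Let $\bar g$ be the mean of $g$ on $A_i$. Every coefficient along the path from a class $l\ne i$ to class $i$ is at least a constant times $|A_l|u(l)$. Jensen's inequality and Cauchy–Schwarz along this path give

$$\sum_{x\in A_l}u(x)\big(g(x)-\bar g\big)^2=O(q)\,D_{\rm main}(g).$$

The same holds for $l=i$, by using the link to class $i-1$. For a pocket state $y\in A_j'$ we average over $x\in A_j$ the inequality

$$(g(y)-\bar g)^2\le(1+1/K)(g(y)-g(x))^2+(1+K)(g(x)-\bar g)^2 .$$

Adding the contributions of all classes,

$$\sum u\,(g-\bar g)^2\le(1+1/K)^{3/2}p^{-1}D_{\rm pocket}(g)+O(K^5)\,D_{\rm main}(g).$$

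Thus, up to factors $1+O(1/K)$, we have $t_u\le1/p$ and $\sigma_u^2(f)\le2t_u\mu_i\le1/(Kp)$.

We may give the algorithm a state from every class, tell it the class of every proposal, and suppose that $0\le\hat f\le1$. The law of its observations is then defined for all real $\theta_j$ in the stated interval. Give the $\theta_j$ independent squared-cosine priors which vanish at the ends of that interval. Each prior has Fisher information $I_0=O(K^2)$.

Only proposals made from $A_i\cup A_i'$ carry information about $\theta_i$, and each carries an amount $\simeq p/4$. These amounts add even when the proposals are chosen adaptively, because the score is a martingale. If $q'$ is the number of eligible $i$, then one of them receives at most $t/q'$ proposals on average. For this $i$, the mean information $\bar I$ in the observations is at most $(1+O(1/K))\,pt/(4q')$.

The van Trees inequality [20] states that the mean square error, averaged over the prior, is at least $(\mathbb E\,\partial\mu_i/\partial\theta_i)^2/(\bar I+I_0)$. Since $pt/q'\ge K^3$, equation (21) shows that for some $\theta$ the error is at least

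$$\big(1-O(1/K)\big)\,\frac{q'}{K}\cdot\frac1{Kp}\cdot\frac1t,\qquad\text{where}\qquad\frac{q'}K\ge\ln R-3\ln t-2\ln K-O(1).$$

Rounding each $\theta_j$ down to make the pocket sizes integers changes it by at most $t^{-3}$, and changes the error by $O(t^{-2})$. As $1/(Kp)\ge1$ and $t\ge K^{11}$, we obtain (5).

Our second test system shows that the exact $1/k$ ensemble has no guarantee like (4). It consists of classes $C_0,\dots,C_{4m}$. Starting from $|C_0|=4^m$, the size halves at each step until $|C_{2m}|=1$, doubles until $|C_{3m}|=2^m$, and halves again until $|C_{4m}|=1$. Thus $4^m\le N\le5\cdot4^m$. All energies are distinct, and each class lies below its predecessor, so $C_{4m}$ is the ground state. States in adjacent classes are joined with $Q(x,y)=1/(2\max(|C_i|,|C_{i+1}|))$, and the remaining probability lies on the diagonal.

Under the rival with weight $4^i$ on $C_i$, the class index increases at rate at least $1/4$ and decreases at rate at most $1/8$. The ground state is reached from anywhere in mean time at most $32m$. By (4), with $K=8m$ and $b=O(m)$, our algorithm finds it with high probability in a time polynomial in $\ln N$.

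Now start the exact $1/k$ chain from a uniformly random state. Its law is initially bounded by the invariant measure $1/k$, and so remains bounded by it. The state in $C_{2m}$ has $k\ge2^m$, so by detailed balance it is entered at a mean rate of at most $2^{-m}$. The chance of starting at or beyond it is at most $3\cdot2^{-m}$. The ground state is therefore found by time $t$ with probability at most $(3+t)2^{-m}$, and a time at least of order $\sqrt N$ is needed. A flat histogram over the energy levels does worse, since here it amounts to uniform sampling and succeeds with probability at most $(1+t)/N$.

These results show that the factor $\ln N$ found in [3] for independent samples is also the leading cost of serving all rivals of range $N$ in an actual simulation. The range need not be known in advance. Giving a fraction $1/((i+1)(i+2))$ of the time to a copy with $R\approx N^{2^i}$, for $i=0,1,\dots$, retains an overhead $O(\ln N)$ for all rivals of range $N^{O(1)}$. These include the canonical ensembles at every fixed positive temperature of a system with extensive energy.

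The powers of the logarithms in (3) and (4) are large, and we have neither optimized them nor tested the algorithm numerically. Optimality is proved only for the leading term of (3). It would be interesting to determine the best possible overhead in (4), and whether the dependence on $b$ can be removed, which would restore the full reparametrization invariance of the $1/k$ ensemble.

## References and notes

[1] N. Metropolis, A. W. Rosenbluth, M. N. Rosenbluth, A. H. Teller and E. Teller, J. Chem. Phys. **21**, 1087 (1953).

[2] G. M. Torrie and J. P. Valleau, J. Comput. Phys. **23**, 187 (1977); B. A. Berg and T. Neuhaus, Phys. Rev. Lett. **68**, 9 (1992).

[3] B. Hesselbo and R. B. Stinchcombe, Phys. Rev. Lett. **74**, 2151 (1995); cond-mat/9501114.

[4] S. Trebst, D. A. Huse and M. Troyer, Phys. Rev. E **70**, 046701 (2004).

[5] F. Wang and D. P. Landau, Phys. Rev. Lett. **86**, 2050 (2001); S. Marsili, A. Barducci, R. Chelli, P. Procacci and V. Schettino, J. Phys. Chem. B **110**, 14011 (2006).

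[6] G. Fort, B. Jourdain, E. Kuhn, T. Lelièvre and G. Stoltz, arXiv:1207.6880; G. Fort, B. Jourdain, T. Lelièvre and G. Stoltz, arXiv:1410.2109.

[7] N. Madras and M. Piccioni, Ann. Appl. Probab. **9**, 1202 (1999).

[8] J. Franks and M. Vihola, arXiv:1706.09873. They bound the asymptotic variance of a reweighted reversible chain in terms of that of the direct chain and the largest importance weight.

[9] H. Guo, H. Liu, X. Yang, Y. Yin and Y. Zhang, arXiv:2609.20337.

[10] H. Lee, M. Santana-Gijzen and J. Weare, arXiv:2610.18717.

[11] J. Hofstadler and D. Rudolf, arXiv:2606.30018.

[12] Any known ordered list containing all the energies will do, for example all $b$-bit numbers. Most entries may be unoccupied, and a rival may be continued as a constant beyond the occupied range. Our bounds depend on the length of the list only through its logarithm.

[13] The number $1/\gamma_u(G)$ is the largest eigenvalue of the Green matrix of the chain killed on $G$. This matrix is non-negative and its row sums are the mean hitting times, which gives the first bound. For the second, if $g$ vanishes on $G$ then $(\pi_ug)^2\le(1-\pi_u(G))\,\pi_u(g^2)$, so $\operatorname{Var}_ug\ge\pi_u(G)\,\pi_u(g^2)$.

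[14] Such an algorithm is given an initial state and the bounds $R$, $B$ and $N\le R$. It may store states, request a proposal from any stored state, and read the energy and the values of observables there. States are otherwise opaque. It may adapt, clone and restart freely, and need not obey detailed balance. Our algorithm is of this kind, except that its number of proposals is random. That number exceeds $t+t^{2/3}$ with probability at most $\exp(-t^{1/3}/3)$, which does not affect the comparison.

[15] K. Hukushima and Y. Iba, AIP Conf. Proc. **690**, 200 (2003).

[16] L. Bornn, P. E. Jacob, P. Del Moral and A. Doucet, arXiv:1109.3829.

[17] See for example L. Wu, Ann. Inst. H. Poincaré Probab. Statist. **36**, 435 (2000).

[18] P. H. Peskun, Biometrika **60**, 607 (1973).

[19] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986). For its use with adaptive chains see C. Andrieu and É. Moulines, Ann. Appl. Probab. **16**, 1462 (2006).

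[20] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
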